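\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Trace-norm approximation of Dirichlet-to-Neumann semigroups]
{On trace-norm approximations of Dirichlet-to-Neumann semigroups with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{47D06, 47B10, 35J25, 60J35}
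\keywords{Dirichlet-to-Neumann Operator, Gibbs Semigroup, Chernoff Product Formula, Trace Norm, Transition Density, Convergence Rate}

\begin{abstract}
We consider the product formula of Emamirad and Laadnani for the Dirichlet-to-Neumann semigroup. One step of it solves a Dirichlet problem and evaluates the solution slightly inside the domain. Zagrebnov conjectured in 2008 that, for smooth data, the iterates converge in trace norm. We prove this for all $C^{1,\alpha}$ domains and all $C^\alpha$ conductivity matrices. After $n$ steps the error is $O(n^{-\alpha}\log n)$, both in trace norm and uniformly for the integral kernels. For smooth data the trace-norm error is $O(n^{-1})$. Both exponents are optimal, and H\"older continuity of the conductivity cannot be weakened to continuity. For the Laplacian we also prove trace-norm convergence on every $C^1$ domain with connected boundary.
\end{abstract}
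\maketitle

\section{Introduction}

The Dirichlet-to-Neumann operator describes the response of a conducting body to a voltage applied on its surface. It appears in inverse problems, in spectral geometry, and in models of transport across membranes \cite{AM,Z08}. Given a bounded domain $\Omega\subset\R^d$ with boundary $\Gamma$ and outer normal $\nu$, and a conductivity matrix $\gamma$, one solves
\begin{equation}\label{eq dir}
\begin{cases}
\dv(\gamma\nabla v)=0&\text{in }\Omega,\\
v=f&\text{on }\Gamma,
\end{cases}
\end{equation}
and sets $\Lambda f=\nu\cdot\gamma\nabla v$. We write $v=\Hh f$. The operator $\Lambda$ is self-adjoint and non-negative in $L^2(\Gamma)$. The semigroup $U(t)=e^{-t\Lambda}$ is a Gibbs semigroup, that is, $U(t)$ is of trace class for every $t>0$.

For the Laplacian in the unit ball there is an explicit formula, $U(t)f(x)=\Hh f(e^{-t}x)$, due to Lax \cite{Lax}. For other domains and conductivities, Emamirad and Laadnani \cite{EL} used the same contraction in a small ball of radius $r$ touching $\Gamma$ from the inside:
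\begin{equation}\label{eq EL}
V(h)f(x)=\Hh f\big(x-r\nu(x)+re^{-(h/r)\gamma(x)}\nu(x)\big),\qquad x\in\Gamma.
\end{equation}
The semigroup property is then lost. They showed by means of Chernoff's theorem \cite{Ch} that $V(t/n)^n$ nevertheless converges strongly to $U(t)$; see also \cite{ES}. The operator $V(h)$ is the transition operator of a Markov chain on $\Gamma$. A particle is moved a distance of order $h$ into $\Omega$, and then diffuses until it is back on the boundary.

Strong convergence gives no control of traces or determinants. Working with smooth domains and conductivities, Zagrebnov \cite{Z08} conjectured that
\begin{equation}\label{eq conj}
\lim_{n\to\infty}\norm{V(t/n)^n-U(t)}_{\tr}=0\qquad\text{for all }t>0,
\end{equation}
where $\norm{\cdot}_\tr$ is the trace norm on $L^2(\Gamma)$. As far as we are aware, this conjecture has remained open. There is a well developed theory of product formulae in norm topologies. It includes trace-norm convergence of Trotter--Kato products \cite{NZ} and an operator-norm Chernoff theorem for quasi-sectorial contractions \cite{CZ}; see the monograph \cite{Z19}. These results do not apply directly to \eqref{eq EL}. The operator $V(h)$ is not given as a product of semigroups, and it need not be self-adjoint or contractive in $L^2(\Gamma)$.

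In this paper we prove \eqref{eq conj}, under considerably weaker regularity assumptions, and we determine the order of convergence.

Our main argument works with transition densities, that is, with operators on $L^1(\Gamma)$. The obstacle there is stability. With $C^\alpha$ data, the natural bound for one step is $1+Ch^\alpha$, which is useless after $1/h$ steps. We therefore compare both $V(h)^n$ and $U(nh)$ with one explicit kernel, the Poisson kernel of a half-space with frozen coefficients. The two residuals agree to leading order, and a discrete Volterra inequality gives stability and convergence at the same time. This is a form of Levi's parametrix method. Its use for Markov chains goes back to Konakov and Mammen \cite{KM}, and to Konakov and Menozzi \cite{KMe} for stable noise. In our case the transition kernel is not explicit, and the residuals have to be estimated by solving an elliptic problem. We rely on the bounds of ter Elst and Ouhabaz \cite{EO1,EO2} for the Green function and for the kernel of $U(t)$.

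On a domain of class $C^1$ the bound for the residual is no longer integrable in time, and we need a second argument. We prove an abstract trace-norm product theorem which assumes neither symmetry nor contractivity of the approximating operators. Its proof uses a contour integral familiar from the theory of Ritt operators, cf.\ \cite{NaZ}. We verify its hypotheses with the layer potential theory of Fabes, Jodeit and Rivi\`ere \cite{FJR} and Verchota \cite{Ve}.

Altogether we obtain \eqref{eq conj} with rate $n^{-\alpha}\log n$ for H\"older data, with rate $n^{-1}$ for smooth data, and without a rate for the Laplacian on $C^1$ domains with connected boundary. For H\"older data we also obtain uniform convergence of the kernels, and convergence in operator norm on every $L^p(\Gamma)$ uniformly down to $t=0$. Examples show that the exponents $\alpha$ and $1$ cannot be improved. We do not claim that the logarithm is necessary.

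\subsection*{Layout and Notation}
Section \ref{sec main} contains the assumptions, the results, and some examples. In Section \ref{sec proofs} we derive the error estimates from a consistency result, which is then proved in Section \ref{sec cons}. Domains of class $C^1$ are treated in Section \ref{sec C1}, and the computations for the examples are in Appendix \ref{sec rate}.

Throughout, $d\ge2$ and $m:=d-1$. Surface measure is denoted by $\sigma$, and $\omega$ is the area of the unit sphere in $\R^d$. The spaces $L^p$ and $H^k$ are taken over $\Gamma$ unless otherwise stated. We write $\norm{A}_{p\to q}$ for the norm of $A:L^p\to L^q$, and $\norm{A}:=\norm{A}_{2\to2}$. Recall that $\norm{A}_{1\to\infty}$ is the essential supremum of the modulus of the kernel of $A$. The Schatten classes are denoted by $\Sch_q$, with $\norm{\cdot}_\tr$ for $q=1$ and $\norm{\cdot}_\HS$ for $q=2$. The positive constants $c$ and $C$ may change from line to line. They depend on the data and on the time interval considered, but not on $h,n,s,x,y$.

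\section{Main Results}\label{sec main}

We first describe the operators precisely. For $f\in C(\Gamma)$ or $f\in H^{1/2}$, let $\Hh f$ be the weak solution of \eqref{eq dir}. The operator $\Lambda$ is the one associated with the closed form
\[
(f,g)\mapsto\int_\Omega\gamma\nabla\Hh f\cdot\overline{\nabla\Hh g}\,dx,\qquad f,g\in H^{1/2}.
\]
Let $N:=\gamma\nu$ be the conormal. If $\Hh f\in C^1(\overline\Omega)$, then by the divergence theorem $f\in D(\Lambda)$ and $\Lambda f=N\cdot\nabla\Hh f$. We consider approximations of the form
\begin{equation}\label{eq V}
V(h)f(x):=\Hh f(z_h(x)),\qquad x\in\Gamma,\quad f\in C(\Gamma).
\end{equation}
We fix $0<\alpha<1$ and use the following conditions.
\medskip
\begin{itemize}
\item[\bf(C1)] $\Omega\subset\R^d$ is a bounded connected open set of class $C^{1,\alpha}$.
\smallskip
\item[\bf(C2)] $\gamma\in C^\alpha(\overline\Omega)$, and $\gamma(x)$ is a real symmetric positive definite matrix for every $x\in\overline\Omega$.
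\smallskip
\item[\bf(C3)] The maps $z_h:\Gamma\to\R^d$, $0<h\le1$, are continuous, and for some $\kappa>0$,
\[
|z_h(x)-x+hN(x)|\le\kappa h^{1+\alpha}.
\]
\end{itemize}

\begin{rem}
The points in \eqref{eq EL} equal $x-hN(x)+O(h^2)$, so they satisfy (C3) for every $r>0$. No interior ball or convexity condition is needed. For small $h$ we have $z_h(\Gamma)\subset\Omega$ by Lemma \ref{lem geo} below. The maximum principle then shows that $V(h)$ is a positive contraction on $C(\Gamma)$.
\end{rem}

For an operator $A$ on $L^1$ and $t>0$, we put
\[
\norm{A}_\circ:=\max\{\norm{A}_{1\to1},\norm{A}_{\infty\to\infty}\},
\qquad
[A]_t:=\norm{A}_\circ+t^m\norm{A}_{1\to\infty}.
\]
The following known result says that $U(t)$ has size one in these norms.

\begin{prop}[ter Elst and Ouhabaz \cite{EO1,EO2}]\label{prop EO}
Assume (C1), (C2), and $T>0$. For $0<|\zeta|\le T$ and $|\arg\zeta|\le\pi/4$, the kernel of $e^{-\zeta\Lambda}$ is bounded in modulus by $C|\zeta|(|\zeta|+|x-y|)^{-d}$.
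\end{prop}

Integrating this bound and using Cauchy's formula, we get
\begin{equation}\label{eq U}
[U(t)]_t+t\,[\Lambda U(t)]_t\le C,\qquad0<t\le T.
\end{equation}

Next we define the kernel with frozen coefficients. For $y\in\Gamma$ and $\xi\in\R^d\setminus\{0\}$, let
\[
g_y(\xi):=\frac{2}{\omega\sqrt{\det\gamma(y)}}\,\big(\xi\cdot\gamma(y)^{-1}\xi\big)^{-d/2}.
\]
For small $s>0$, let $P(s)$ be the integral operator on $\Gamma$ with kernel
\begin{equation}\label{eq p}
p_s(x,y):=s\,\big(N(y)\cdot\nu(y)\big)\,g_y\big(x-y-sN(y)\big).
\end{equation}
We set $P(0):=I$, and we define the residual $E(s):=P'(s)+\Lambda P(s)$.

\begin{prop}[Consistency]\label{prop cons}
Assume (C1) -- (C3). There are $s_0>0$ and $0<h_0\le s_0/2$ such that the following holds for $0<s\le s_0$ and $0<h\le h_0$.
\begin{enumerate}[(i)]
\item $[P(s)]_s\le C$, $[E(s)]_s\le Cs^{\alpha-1}$, and
\begin{equation}\label{eq duh}
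P(s)=U(s)+\int_0^sU(s-\theta)E(\theta)\,d\theta.
\end{equation}
\item $V(h)$ extends uniquely to a bounded operator $L^1\to C(\Gamma)$, and
\[
[V(h)-P(h)]_h\le Ch^\alpha.
\]
\item If $h\le s\le s_0-h$, then
\[
\Big[V(h)P(s)-P(s+h)+\int_s^{s+h}E(\theta)\,d\theta\Big]_s\le C\frac{h^{1+\alpha}}{s}.
\]
\end{enumerate}
\end{prop}

The proof is given in Section \ref{sec cons}. Our first main result is an error estimate for the transition densities.

\begin{thm}[Convergence of densities]\label{thm dens}
Assume (C1) -- (C3) and $T>0$. There are $C,h_1>0$ such that
\begin{equation}\label{eq dens}
[V(h)^n-U(nh)]_{nh}\le Ch^\alpha\log(n+1)
\end{equation}
whenever $0<h\le h_1$, $n\ge1$, and $nh\le T$.
\end{thm}

The second one contains Zagrebnov's conjecture.

\begin{thm}[Trace-norm convergence]\label{thm trace}
Assume (C1) -- (C3) and $T>0$. There are $C>0$ and $n_0\ge2$ such that
\[
\norm{V(t/n)^n-U(t)}_\tr\le C\,t^{\alpha-m}\,\frac{\log n}{n^\alpha}
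\qquad\text{for all }0<t\le T,\ n\ge n_0.
\]
\end{thm}

\begin{rem}
$(a)$\ By interpolation, \eqref{eq dens} implies that for $1\le p\le\infty$ and large $n$,
\[
\sup_{0<t\le T}\norm{V(t/n)^n-U(t)}_{p\to p}\le Cn^{-\alpha}\log n.
\]
The case $p=\infty$ says that the law of the Markov chain converges in total variation, uniformly in the starting point.
\smallskip

\noindent$(b)$\ The traces and Fredholm determinants of $V(t/n)^n$ converge to those of $U(t)$ at the rate in Theorem \ref{thm trace}, since both are locally Lipschitz in trace norm.
\end{rem}

In the setting of the original conjecture the error is of first order.

\begin{thm}[Smooth data]\label{thm smooth}
Assume (C1) -- (C3), that $\Omega$ and $\gamma$ are of class $C^\infty$, and that $(h,x)\mapsto z_h(x)$ is $C^\infty$ on $[0,1]\times\Gamma$. Let $0<t_0<T$. Then for large $n$,
\[
\sup_{t_0\le t\le T}\norm{V(t/n)^n-U(t)}_\tr\le\frac Cn.
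\]
\end{thm}

For the Laplacian, continuity of the normal is enough for convergence. The operators \eqref{eq EL} correspond to $\ell(h)=r(1-e^{-h/r})$ in the next statement.

\begin{thm}[$C^1$ domains]\label{thm C1}
Let $\Omega$ be a bounded $C^1$ domain with connected boundary, $\gamma=I$, and $z_h(x)=x-\ell(h)\nu(x)$, where $\ell(h)/h\to1$ as $h\to0$. Then $V(h)$ extends to a bounded operator on $L^2$ for small $h$, and \eqref{eq conj} holds locally uniformly in $t>0$.
\end{thm}

We end this section with examples showing the limits of these results.

\begin{exam}
Let $\Omega$ be the unit ball and let $V(h)$ be given by \eqref{eq EL}. If $\gamma$ is a radial multiple of the identity, then $f(x)=x_1$ is an eigenfunction of both $V(h)$ and $\Lambda$. Comparing the eigenvalues gives the following lower bounds, proved in Appendix \ref{sec rate}.
\end{exam}

\begin{prop}\label{prop rate}
Let $\Omega$ be the unit ball, let $V(h)$ be given by \eqref{eq EL}, and let $t>0$.
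\begin{enumerate}[(i)]
\item If $\gamma=I$ and $0<r<1$, then $\liminf_n n\norm{V(t/n)^n-U(t)}_\tr>0$.
\item If $\gamma(x)=(1+(1-|x|)^\alpha)I$ and $r=1$, then (C1) -- (C3) hold, and $\liminf_n n^\alpha\norm{V(t/n)^n-U(t)}_\tr>0$.
\end{enumerate}
\end{prop}

\begin{exam}
There are smooth planar domains with conductivities $\gamma\in C(\overline\Omega)$ whose elliptic measure is singular with respect to $\sigma$ \cite{CFK,MM}. In that case there is a compact set $F\subset\Gamma$ of positive elliptic measure with $\sigma(F)=0$. Take continuous functions $f_k$ decreasing to the indicator function of $F$. Then $f_k\to0$ in $L^2$. On the other hand, Harnack's inequality gives $V(h)f_k\ge c_h>0$ for the operators \eqref{eq EL} and small $h$. Hence $V(h)$ has no bounded extension to $L^2$, and $C^\alpha$ cannot be replaced by $C^0$ in (C2).
\end{exam}

\section{Proofs of Theorems \ref{thm dens}, \ref{thm trace}, and \ref{thm smooth}}\label{sec proofs}

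Each of the three theorems is used in the proof of the next. In this section we take Proposition \ref{prop cons} for granted and write
\[
V:=V(h),\qquad D_n:=V^n-U(nh).
\]
In a product, the norm $\norm{\cdot}_{1\to\infty}$ may be placed on either factor. Therefore
\begin{equation}\label{eq prod}
\max\{[AB]_t,[BA]_t\}\le4^m[A]_s\norm{B}_\circ\qquad\text{if }s\ge t/4.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm dens}]
We begin with $n=1$. By \eqref{eq duh},
\[
D_1=V-P(h)+\int_0^hU(h-s)E(s)\,ds.
\]
Split the integral at $h/2$, and apply \eqref{eq prod} with $A=U(h-s)$ on the first half and $A=E(s)$ on the second. By \eqref{eq U} and Proposition \ref{prop cons},
\begin{equation}\label{eq D1}
[D_1]_h\le Ch^\alpha.
\end{equation}

Now let $n\ge2$ and $t=nh\le s_0$. For $0\le j<n$, define
\[
R_j:=VP(jh)-P((j+1)h),\qquad Z_j:=R_j+\int_{jh}^{(j+1)h}E(s)\,ds.
\]
Proposition \ref{prop cons} gives
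\begin{equation}\label{eq RZ}
[R_j]_{(j+1)h}\le Ch^\alpha(j+1)^{\alpha-1},\qquad
\norm{Z_0}_\circ\le Ch^\alpha,\qquad
[Z_j]_{jh}\le C\frac{h^\alpha}{j}\quad(j\ge1).
\end{equation}
For $0\le\theta\le h$, estimate \eqref{eq U} gives
\begin{equation}\label{eq Udiff}
\norm{U(\theta)-I}_\circ\le C,\qquad
[U(kh+\theta)-U(kh)]_{kh}\le\frac Ck\quad(k\ge1).
\end{equation}

In the sums below, $j$ runs from $0$ to $n-1$ and $k:=n-1-j$. By telescoping, $V^n-P(t)=\sum_jV^kR_j$. We add \eqref{eq duh} and insert $V^k=D_k+U(kh)$ to find
\begin{equation}\label{eq volt}
D_n=\sum_jD_kR_j+\sum_jU(kh)Z_j
+\sum_j\int_{jh}^{(j+1)h}\big(U(t-s)-U(kh)\big)E(s)\,ds.
\end{equation}
The larger of $j$ and $k$ is at least $\max\{1,n/4\}$. In every term we apply \eqref{eq prod}, taking for $A$ the left factor if $k>j$ and the right factor otherwise. Let $M_n:=\max_{1\le i\le n}[D_i]_{ih}$, which is finite. Since $D_0=0$, estimates \eqref{eq RZ} and \eqref{eq Udiff} yield
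\begin{align*}
[D_n]_t&\le Ch^\alpha\sum_j\Big(M_n(j+1)^{\alpha-1}+\frac1{j+1}+\frac{(j+1)^{\alpha-1}}{k+1}\Big)\\
&\le C_1t^\alpha M_n+Ch^\alpha\log(n+1).
\end{align*}
The right hand side increases with $n$, so in view of \eqref{eq D1} it also bounds $M_n$. Choose $t_1\le s_0$ with $C_1t_1^\alpha\le1/2$, and put $h_1:=\min\{h_0,t_1\}$. Then \eqref{eq dens} follows for $nh\le t_1$.

It remains to extend the time interval. For $n\ge2$, let $a:=\lfloor n/2\rfloor$ and $b:=n-a$. Both lie between $n/3$ and $2n/3$, and
\[
D_n=D_aD_b+D_aU(bh)+U(ah)D_b.
\]
The quantity $h^\alpha\log(n+1)$ is bounded when $nh$ is. Hence by \eqref{eq prod}, if \eqref{eq dens} holds up to time $T'$, it holds up to time $3T'/2$ with a larger constant. We reach $T$ in finitely many steps.
\end{proof}

Combining \eqref{eq dens} and \eqref{eq U}, we obtain the stability estimate
\begin{equation}\label{eq stab}
[V^n]_{nh}\le C\qquad\text{for }h\le h_1,\ n\ge1,\ nh\le T.
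\end{equation}

\begin{proof}[Proof of Theorem \ref{thm trace}]
For an operator $A$ with bounded kernel and any $s>0$,
\[
\norm{A}_\HS^2\le\sigma(\Gamma)\norm{A}_{1\to1}\norm{A}_{1\to\infty}\le\sigma(\Gamma)\,s^{-m}[A]_s^2.
\]
Let $n\ge\max\{2,T/h_1\}$ and $h=t/n$, and take $a$ and $b$ as above. Then $D_n=V^aD_b+D_aU(bh)$. By \eqref{eq U}, \eqref{eq dens}, and \eqref{eq stab},
\[
\norm{D_n}_\tr\le\norm{V^a}_\HS\norm{D_b}_\HS+\norm{D_a}_\HS\norm{U(bh)}_\HS
\le Ct^{-m}h^\alpha\log(n+1).\qedhere
\]
\end{proof}

For smooth data, $\Lambda$ is an elliptic pseudodifferential operator of order one \cite[Chapter 7]{Ta}. Thus the norm of $H^k$ is equivalent to $\norm{(\Lambda+1)^kf}_{L^2}$ for every integer $k$. We need a second order estimate for one step, and also its dual version.

\begin{lem}\label{lem second}
Under the assumptions of Theorem \ref{thm smooth}, for small $h$,
\[
\norm{V(h)-U(h)}_{H^3\to L^2}+\norm{V(h)-U(h)}_{L^2\to H^{-3}}\le Ch^2.
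\]
\end{lem}

\begin{proof}
By the spectral theorem, $U(h)-I+h\Lambda$ satisfies both bounds. Let $f\in C^\infty(\Gamma)$ and $v(h):=V(h)f$. Then $v(0)=f$ and $v'(0)=-\Lambda f$. By Taylor's formula it suffices to prove that
\begin{equation}\label{eq v2}
\norm{v''(h)}_{L^2}\le C\norm{f}_{H^3},\qquad\norm{v''(h)}_{H^{-3}}\le C\norm{f}_{L^2}.
\end{equation}
Since $N$ is transversal to $\Gamma$, the map $(h,x)\mapsto z_h(x)$ is a diffeomorphism from $[0,h_2]\times\Gamma$ onto a collar of $\Gamma$, for some $0<h_2\le h_1$. The first estimate in \eqref{eq v2} follows from the trace theorem and the elliptic estimate $\norm{\Hh f}_{H^3(\Omega)}\le C\norm{f}_{H^3}$.

In the coordinates $(h,x)$, equation \eqref{eq dir} reads
\[
v''=A_1(h)v'+A_2(h)v,
\]
where $A_i(h)$ is a differential operator on $\Gamma$ of order at most $i$ with smooth coefficients. By \eqref{eq stab}, $\norm{v(h)}_{L^2}\le C\norm{f}_{L^2}$. The function $u:=v'-A_1v$ satisfies
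\[
u'=(A_2-A_1')v,\qquad\int_0^{h_2}u\,dh=v(h_2)-v(0)-\int_0^{h_2}A_1v\,dh.
\]
Both right hand sides are bounded in $H^{-2}$ by $C\norm{f}_{L^2}$. Hence so are $u(h)$ and $v'(h)$. The equation now gives the second estimate in \eqref{eq v2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm smooth}]
The data are smooth, so we may take $\alpha=9/10$. Let $h=t/n$, $L_j:=(V-U(h))U(jh)$, and again $k=n-1-j$. Then
\[
D_n=\sum_{j\ge k}V^kL_j+\sum_{j<k}U(kh)L_j+\sum_{j<k}D_kL_j.
\]
In the first sum $jh\ge t_0/4$. By \eqref{eq stab} and Lemma \ref{lem second},
\[
\norm{V^kL_j}_\tr\le Ch^2\norm{U(jh/2)}_{L^2\to H^3}\norm{U(jh/2)}_\tr\le Ch^2.
\]
In the other two sums $kh\ge t_0/2$, and similarly
\[
\norm{U(kh)L_j}_\tr\le Ch^2\norm{U(kh/2)}_\tr\norm{U(kh/2)}_{H^{-3}\to L^2}\le Ch^2.
\]
So the first two sums contribute at most $Cnh^2\le Ch$.

For the last sum, \eqref{eq D1} gives $\norm{L_j}\le Ch^{9/10}$, and Lemma \ref{lem second} gives $\norm{L_j}\le Ch^2(jh)^{-3}$ for $j\ge1$. We use the first bound for $j\le h^{-19/30}$ and the second for larger $j$, and find $\sum_j\norm{L_j}\le Ch^{4/15}$. By Theorem \ref{thm trace},
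\[
\sum_{j<k}\norm{D_k}_\tr\norm{L_j}\le Ch^{9/10+4/15}\log(n+1)=Ch^{7/6}\log(n+1)\le Ch.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop cons}}\label{sec cons}

We write the solution of \eqref{eq dir} with boundary values $p_s(\cdot,y)$ as an explicit function plus a corrector. The corrector is estimated by Schauder theory, and the proposition then follows from Taylor's formula. Throughout this section we assume (C1) -- (C3), gradients are taken in $x$, and
\[
\rho=\rho_s(x,y):=s+|x-y|.
\]
Since $\sigma(\Gamma\cap B(y,R))\le CR^m$ for all $R>0$, an integral operator $A$ with kernel $a$ satisfies
\begin{equation}\label{eq schur}
|a(x,y)|\le\rho_s(x,y)^{\beta-d}\quad\Longrightarrow\quad[A]_s\le Cs^{\beta-1},
\qquad\beta\in\{0,\alpha\}.
\end{equation}

Choose $\psi\in C^{1,\alpha}(\R^d)$ with $\Omega=\{\psi<0\}$ and $\nabla\psi\ne0$ on $\Gamma$. For $y\in\Gamma$, put
\[
\phi_y(x):=(x-y)\cdot\nu(y)-\frac{\psi(x)}{|\nabla\psi(y)|}.
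\]
These functions are bounded in $C^{1,\alpha}$ on a ball containing $\overline\Omega$, uniformly in $y$. Since $\phi_y$ and $\nabla\phi_y$ vanish at $y$,
\begin{equation}\label{eq phi}
|\phi_y(x)|\le C|x-y|^{1+\alpha},\qquad|\nabla\phi_y(x)|\le C|x-y|^\alpha.
\end{equation}

\begin{lem}\label{lem geo}
There are $s_0>0$ and $0<h_0\le s_0/2$ with the following properties.
\begin{enumerate}[(i)]
\item $|x-y-sN(y)|\ge c\rho$ for $x\in\overline\Omega$, $y\in\Gamma$, and $0<s\le s_0$.
\item For $x\in\Gamma$ and $0<h\le h_0$, the segment $(x,z_h(x)]$ lies in $\Omega$, and $\dist(z_h(x),\Gamma)\ge ch$.
\end{enumerate}
\end{lem}

\begin{proof}
By (C2), $N\cdot\nu\ge c$. Part (i) is clear if $|x-y|\ge2s\max|N|$. Otherwise $\rho\le Cs$. Since $\psi(x)\le0$, we then have
\[
|x-y-sN(y)|\ge sN(y)\cdot\nu(y)-(x-y)\cdot\nu(y)\ge cs-\phi_y(x)\ge cs-Cs^{1+\alpha},
\]
which suffices for small $s$. For (ii), let $0<\theta\le1$. By (C3),
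\[
\psi\big(x+\theta(z_h(x)-x)\big)\le-c\theta h+C\theta h^{1+\alpha}.
\]
Both claims follow for small $h$, because $\psi$ is Lipschitz.
\end{proof}

In particular $0\le p_s\le Cs\rho^{-d}$, so $[P(s)]_s\le C$ by \eqref{eq schur}.

\begin{lem}\label{lem approx}
If $f\in C(\Gamma)$, then $P(s)f\to f$ uniformly as $s\to0$.
\end{lem}

\begin{proof}
By the bound on $p_s$, it suffices to show that $P(s)1\to1$ uniformly. Let $s_k\to0$ and $x_k\to x$. Near $x_k$, write $\Gamma$ as a graph over its tangent plane, and rescale by $s_k$. Dominated convergence gives
\[
P(s_k)1(x_k)\to\int_{\xi\perp\nu(x)}\big(N(x)\cdot\nu(x)\big)\,g_x\big(\xi+N(x)\big)\,d\xi.
\]
This is the flux of the vector field $\xi g_x(\xi)$ through a hyperplane that misses the origin. The field is radial and homogeneous of degree $1-d$, hence divergence free, and $g_x$ is even. The flux is therefore half of the flux through the ellipsoid $\{\xi\cdot\gamma(x)^{-1}\xi=1\}$. On this ellipsoid $g_x$ is constant, and the enclosed volume is $\omega\sqrt{\det\gamma(x)}/d$. So the flux through the ellipsoid is $2$, and the limit is $1$.
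\end{proof}

Next we define
\[
w_s(x,y):=-\big(\nu(y)\cdot\xi\big)\,g_y(\xi),\qquad
b_s(x,y):=\phi_y(x)\,g_y(\xi),\qquad\xi:=x-y-sN(y).
\]
Up to a constant factor, $w_s$ is the derivative in the direction $N(y)$ of the fundamental solution of $\dv(\gamma(y)\nabla\,\cdot\,)$. Hence, for $\xi\ne0$,
\begin{equation}\label{eq w}
\dv(\gamma(y)\nabla w_s)=0,\qquad\partial_sw_s=-N(y)\cdot\nabla w_s,\qquad
|\partial_s^i\nabla^lw_s|\le C_{i,l}|\xi|^{1-d-i-l}.
\end{equation}
For $x\in\Gamma$ we have $p_s=w_s+b_s$. The corrector is
\[
e_s(\cdot,y):=\Hh[p_s(\cdot,y)]-w_s(\cdot,y).
\]
It equals $b_s$ on $\Gamma$. So by \eqref{eq phi} and Lemma \ref{lem geo},
\begin{equation}\label{eq ebd}
|\partial_s^ie_s(x,y)|\le C\rho^{1+\alpha-d-i}\qquad\text{for }x\in\Gamma,\ i=0,1,2.
\end{equation}

To estimate $e_s$ inside $\Omega$ we use three facts from elliptic theory.
\begin{itemize}
\item[\bf(E1)] $\Hh$ is bounded from $C^{1,\alpha}(\Gamma)$ to $C^{1,\alpha}(\overline\Omega)$.
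\item[\bf(E2)] Let $u\in H^1_0(\Omega)$ solve $\dv(\gamma\nabla u)=\dv F$, with $F\in C^\alpha(\overline\Omega)$. For $x\in\overline\Omega$ and $R$ in a bounded interval, put $\Omega_R:=\overline\Omega\cap B(x,R)$. Then
\[
\sup_{\Omega_R}|\nabla u|+R^\alpha|\nabla u|_{\alpha,\Omega_R}
\le C\Big(\frac1R\sup_{\Omega_{2R}}|u|+\sup_{\Omega_{2R}}|F|+R^\alpha|F|_{\alpha,\Omega_{2R}}\Big),
\]
where $|\cdot|_{\alpha,\Omega_R}$ is the H\"older seminorm.
\item[\bf(E3)] The Green function of the Dirichlet problem satisfies $|\nabla_{x'}G(x,x')|\le C|x-x'|^{1-d}$.
\end{itemize}
For (E1) and (E2) see \cite[Section 8.11]{GT}. For (E3) under (C1) and (C2) see \cite{EO1}; estimates of this type go back to \cite{GW}.

\begin{lem}\label{lem corr}
For $x,x'\in\overline\Omega$, $y\in\Gamma$, $0<s\le s_0$, and $\rho=\rho_s(x,y)$,
\begin{gather}
|e_s(x,y)|\le C\rho^{1+\alpha-d},\qquad|\nabla e_s(x,y)|\le C\rho^{\alpha-d},\label{eq e1}\\
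|\nabla e_s(x',y)-\nabla e_s(x,y)|\le C|x-x'|^\alpha\rho^{-d}\qquad\text{if }|x-x'|<\rho/4,\label{eq e2}\\
|\partial_s\nabla e_s(x,y)|\le Cs^{\alpha-1}\rho^{-d}.\label{eq e3}
\end{gather}
\end{lem}

\begin{proof}
Fix $y$. By \eqref{eq phi} and Lemma \ref{lem geo}, $b_s$ satisfies all these estimates. It remains to consider $u:=e_s-b_s\in H^1_0(\Omega)$. By \eqref{eq w},
\[
\dv(\gamma\nabla u)=\dv F,\qquad F:=-(\gamma-\gamma(y))\nabla w_s-\gamma\nabla b_s.
\]
On $\Omega_{\rho/2}=\overline\Omega\cap B(x,\rho/2)$, the function $\rho_s(\cdot,y)$ lies between $\rho/2$ and $3\rho/2$. Thus (C2), \eqref{eq phi}, and \eqref{eq w} give
\begin{equation}\label{eq F}
\sup_{\Omega_{\rho/2}}|\partial_s^iF|+\rho^\alpha|\partial_s^iF|_{\alpha,\Omega_{\rho/2}}\le C\rho^{\alpha-d-i},\qquad i=0,1.
\end{equation}
By (E3),
\[
|u(x)|\le C\int_{\R^d}|x-x'|^{1-d}\,(s+|x'-y|)^{\alpha-d}\,dx'.
\]
We split the integral at $|x-x'|=\rho/2$ and $|x-x'|=2\rho$. The three parts are bounded by constant multiples of
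\[
\rho\cdot\rho^{\alpha-d},\qquad\rho^{1-d}\cdot\rho^\alpha,\qquad\int_{2\rho}^\infty R^{\alpha-d}\,dR.
\]
The last integral converges since $d-\alpha>1$. Hence $|u(x)|\le C\rho^{1+\alpha-d}$. Now (E2) with $R=\rho/4$ gives \eqref{eq e1} and \eqref{eq e2}.

By (E1), $s\mapsto u$ is differentiable with values in $C^{1,\alpha}(\overline\Omega)$. Its derivative solves the same problem with $\partial_sF$ in place of $F$. Splitting at $|x-x'|=\rho/2$, we find
\begin{align*}
|\partial_su(x)|&\le C\int_{\R^d}|x-x'|^{1-d}\,(s+|x'-y|)^{\alpha-d-1}\,dx'\\
&\le C\big(\rho^{\alpha-d}+\rho^{1-d}s^{\alpha-1}\big)\le Cs^{\alpha-1}\rho^{1-d}.
\end{align*}
Another application of (E2) and \eqref{eq F} gives \eqref{eq e3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop cons}]
For $s>0$, the map $y\mapsto p_s(\cdot,y)$ is continuous with values in $C^{1,\alpha}(\Gamma)$. By (E1) we may therefore apply $\Hh$, $\Lambda$, and $V(h)$ under the integral that defines $P(s)f$. We often omit the variable $y$.
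\smallskip

(i) Since $\Hh p_s=w_s+e_s$, it follows from \eqref{eq w} that $E(s)$ has the kernel
\begin{equation}\label{eq eps}
\eps_s(x,y)=\big(N(x)-N(y)\big)\cdot\nabla w_s(x)+N(x)\cdot\nabla e_s(x)+\partial_se_s(x).
\end{equation}
As $N\in C^\alpha(\Gamma)$, we obtain from \eqref{eq w}, \eqref{eq ebd}, and Lemma \ref{lem corr} that
\begin{equation}\label{eq epsbd}
|\eps_s|\le C\rho^{\alpha-d},\qquad|\partial_s\eps_s|\le Cs^{\alpha-1}\rho^{-d}.
\end{equation}
So $[E(s)]_s\le Cs^{\alpha-1}$ by \eqref{eq schur}. For $f\in C(\Gamma)$, the $L^2$-valued function $\theta\mapsto U(s-\theta)P(\theta)f$ has the integrable derivative $U(s-\theta)E(\theta)f$ on $(0,s)$. It is continuous on $[0,s]$ by Lemma \ref{lem approx}. This gives \eqref{eq duh} on $C(\Gamma)$, and by density on $L^1$.
\smallskip

For the other two parts, let $0<s\le s_0-h$ and $x\in\Gamma$, and write
\[
z:=z_h(x),\qquad\bar\rho:=s+h+|x-y|.
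\]
The kernel of $V(h)P(s)-P(s+h)$ is $I_1+I_2$, where
\[
I_1:=w_s(z)-w_{s+h}(x),\qquad I_2:=e_s(z)-e_{s+h}(x).
\]
We have $w_s(z)=w_{s+h}(x+\delta)$, with
\[
\delta:=z-x+hN(y)=-h\big(N(x)-N(y)\big)+O(h^{1+\alpha}).
\]
Note that $|\delta|\le Ch\bar\rho^{\,\alpha}\le Ch^\alpha\bar\rho$. After decreasing $h_0$, Lemma \ref{lem geo} shows that the segment $[x,x+\delta]$ stays at distance at least $c\bar\rho$ from the pole of $w_{s+h}$. Moreover $|\delta|^2/\bar\rho\le Ch^{1+\alpha}$. Taylor's formula and \eqref{eq w} then give
\begin{equation}\label{eq I1}
I_1=-h\big(N(x)-N(y)\big)\cdot\nabla w_{s+h}(x)+O\big(h^{1+\alpha}\bar\rho^{\,-d}\big).
\end{equation}
In particular $|I_1|\le Ch\bar\rho^{\,\alpha-d}$.
\smallskip

(ii) Let $s\le h$. We claim that $|I_2|\le Ch\bar\rho^{\,\alpha-d}$ as well. Choose $C_0\ge1$ such that $|z-x|\le C_0h$ for all $x$ and $h$. If $|x-y|\le2C_0h$, then $\bar\rho\le Ch$, and $|z-y|\ge ch$ by Lemma \ref{lem geo}. Both terms of $I_2$ are then $O(h^{1+\alpha-d})$ by \eqref{eq e1}. If $|x-y|>2C_0h$, then $\rho_s(\cdot,y)\ge c\bar\rho$ on the segment $[x,z]\subset\overline\Omega$. In this case we write
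\begin{equation}\label{eq I2}
I_2=\big(e_s(z)-e_s(x)\big)+\big(e_s(x)-e_{s+h}(x)\big),
\end{equation}
and use \eqref{eq e1} for the first difference and \eqref{eq ebd} for the second. This proves the claim.

Now take $f\in C(\Gamma)$ and let $s\to0$. By Lemma \ref{lem approx} and the maximum principle, $V(h)P(s)f\to V(h)f$ uniformly. Therefore
\[
|V(h)f(x)-P(h)f(x)|\le Ch\int_\Gamma\rho_h(x,y)^{\alpha-d}\,|f(y)|\,d\sigma(y).
\]
So $V(h)$ extends to $L^1$, where the same inequality holds. Part (ii) follows from \eqref{eq schur}.
\smallskip

(iii) Let $s\ge h$. Now $\rho$, $\bar\rho$, and the values of $\rho_s(\cdot,y)$ on $[x,z]$ are all comparable, and $h^2\rho^{\alpha-1}\le h^{1+\alpha}$. By \eqref{eq w}, we may replace $w_{s+h}$ by $w_s$ in \eqref{eq I1}. For $x'\in[x,z]$ we have
\[
|\nabla e_s(x')-\nabla e_s(x)|\le Ch^\alpha\rho^{-d}.
\]
Indeed, this follows from \eqref{eq e2} if $|x-x'|<\rho/4$. Otherwise $\rho\le Ch$, and it follows from \eqref{eq e1}. Together with (C3), \eqref{eq ebd}, and \eqref{eq I2}, this gives
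\[
I_2=-hN(x)\cdot\nabla e_s(x)-h\,\partial_se_s(x)+O(h^{1+\alpha}\rho^{-d}).
\]
Comparing with \eqref{eq eps}, we see that $I_1+I_2=-h\eps_s+O(h^{1+\alpha}\rho^{-d})$. Finally, by \eqref{eq epsbd},
\[
\Big|\int_s^{s+h}\eps_\theta\,d\theta-h\eps_s\Big|\le Ch^2s^{\alpha-1}\rho^{-d}\le Ch^{1+\alpha}\rho^{-d}.
\]
Thus the operator in (iii) has a kernel bounded by $Ch^{1+\alpha}\rho^{-d}$, and we conclude by \eqref{eq schur}.
\end{proof}

\section{Proof of Theorem \ref{thm C1}}\label{sec C1}

The proof has an abstract part and a potential-theoretic part. We start with the abstract one, in which stability is not among the assumptions.

\begin{thm}\label{thm abstract}
Let $\Lambda\ge0$ be self-adjoint in a Hilbert space, $U(t)=e^{-t\Lambda}$, and $(\Lambda+1)^{-1}\in\Sch_q$ for some integer $q\ge1$. Let $W(h)$, for small $h>0$, be operators such that $\norm{W(h)}_{\Sch_q}\le C/h$ and
\[
\eps(h):=\norm{W(h)-U(h)}+\frac1h\norm{(W(h)-U(h))(\Lambda+1)^{-1}}\to0\qquad\text{as }h\to0.
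\]
Let $0<t_0<T$. Then for small $h$ and $t_0\le nh\le T$,
\[
\norm{W(h)^n-U(nh)}_\tr\le C\eps(h).
\]
\end{thm}

\begin{proof}
Put $A:=e^{-h}W(h)$, $B:=e^{-h(\Lambda+1)}$, and $\eps:=\eps(h)$, and assume $\eps\le1/4$. Since $0\le\lambda/(e^\lambda-1)\le1$ for $\lambda>0$,
\begin{equation}\label{eq Binv}
(I-B)^{-1}=I+\frac1h(\Lambda+1)^{-1}J\qquad\text{with }\norm{J}\le1.
\end{equation}
Hence $\norm{(A-B)(I-B)^{-1}}\le\eps$.

Let $\Sigma\subset\mathbb C$ be the interior of the convex hull of $\{1\}\cup\{|\zeta|\le1/2\}$. For $0\le b<1$ it contains the open disc with centre $b$ and radius $(1-b)/2$. So for $\zeta\notin\Sigma$ we have $\norm{(I-B)(\zeta-B)^{-1}}\le2$, and
\[
Y:=(A-B)(\zeta-B)^{-1}\qquad\text{satisfies}\qquad\norm{Y}\le2\eps\le\tfrac12.
\]
Since $\zeta-A=(I-Y)(\zeta-B)$, the spectrum of $A$ lies in $\Sigma$, and
\[
(\zeta-A)^{-1}-(\zeta-B)^{-1}=(\zeta-B)^{-1}Y(I-Y)^{-1}.
\]
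Let $X_k:=(I-B)(A^k-B^k)$. On $\partial\Sigma$ we have $|\zeta|\le1-c|1-\zeta|$, so Cauchy's formula gives
\[
\norm{X_k}\le\frac{8\eps}{2\pi}\int_{\partial\Sigma}|\zeta|^k\,|d\zeta|\le\frac{C\eps}k.
\]

Put $\tau:=t_0/(2q+2)$ and let $kh\ge\tau$. Then $\norm{X_k}\le C\eps h$. By \eqref{eq Binv},
\[
A^k=B^k+X_k+\frac1h(\Lambda+1)^{-1}JX_k.
\]
Thus $\norm{A^k-B^k}\le C\eps$. We also have $\norm{B^k}_{\Sch_q}\le C$ and $\norm{A}\le2$. Multiplying the last identity by $A$ from the right, we get
\[
\norm{A^{k+1}}_{\Sch_q}\le2\norm{B^k}_{\Sch_q}+\norm{X_k}\norm{A}_{\Sch_q}+C\eps\norm{(\Lambda+1)^{-1}}_{\Sch_q}\le C.
\]

For small $h$ we can write $n=n_0+\dots+n_q$ with $(n_i-1)h\ge\tau$ for all $i$. Then
\[
A^n-B^n=\sum_{i=0}^qA^{n_0}\cdots A^{n_{i-1}}\,(A^{n_i}-B^{n_i})\,B^{n_{i+1}}\cdots B^{n_q}.
\]
Every term has one factor of norm at most $C\eps$, and $q$ factors that are bounded in $\Sch_q$. H\"older's inequality for Schatten norms gives $\norm{A^n-B^n}_\tr\le C\eps$. It remains to multiply by $e^{nh}\le e^T$.
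\end{proof}

From now on $\Omega$ is as in Theorem \ref{thm C1}, $\gamma=I$, and
\[
W(h)f(x):=\Hh f(x-h\nu(x)).
\]
A dilation of $\Omega$ only rescales $t$ and $h$, so we assume that the diameter of $\Omega$ is less than one.

\begin{prop}\label{prop C1}
For small $h$, the operator $W(h)$ extends to $L^2$, and the hypotheses of Theorem \ref{thm abstract} hold with $q=d$.
\end{prop}

Before proving this, we show that it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm C1}]
We have $V(t/n)=W(h)$ with $h=\ell(t/n)$, and $nh\to t$ locally uniformly in $t>0$. By Proposition \ref{prop C1} and Theorem \ref{thm abstract}, $\norm{W(h)^n-U(nh)}_\tr\to0$ locally uniformly. The result follows since $U$ is continuous in trace norm on $(0,\infty)$.
\end{proof}

To prove Proposition \ref{prop C1} we use the layer potentials
\[
\mathcal S\varphi(z):=\int_\Gamma\Phi(z-y)\varphi(y)\,d\sigma(y),\qquad
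\mathcal D\varphi(z):=\int_\Gamma\frac{(y-z)\cdot\nu(y)}{\omega|z-y|^d}\,\varphi(y)\,d\sigma(y),
\]
where $\Phi$ is the standard fundamental solution of $-\Delta$. Let $S\varphi$ be the restriction of $\mathcal S\varphi$ to $\Gamma$. Let $K$ be the principal value operator on $\Gamma$ with the same kernel as $\mathcal D$. The following facts are taken from \cite{FJR,Ve}. The restriction on the diameter is needed only for the invertibility of $S$ when $d=2$.
\begin{itemize}
\item[\bf(L1)] $K$ is the strong limit in $L^2$ of its truncations, and it is compact. The operator $\frac12+K$ is invertible, and $\Hh f=\mathcal D(\frac12+K)^{-1}f$ for $f\in C(\Gamma)$.
\item[\bf(L2)] $S:L^2\to H^1$ is an isomorphism. For $\varphi\in L^2$, the function $\mathcal S\varphi$ belongs to $H^1(\Omega)$ and has normal derivative $(\frac12-K^*)\varphi$. That is, $\Lambda S=\frac12-K^*$.
\end{itemize}
It follows that $(\Lambda+1)S=\frac12-K^*+S$ is an injective Fredholm operator of index zero on $L^2$. Hence it is invertible, and
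\begin{equation}\label{eq dom}
D(\Lambda)=H^1\quad\text{with equivalent norms}.
\end{equation}

Let $Q_h$ be the self-adjoint operator on $L^2$ with kernel $\frac2\omega h(h^2+|x-y|^2)^{-d/2}$. By Schur's test and the argument of Lemma \ref{lem approx},
\begin{equation}\label{eq Q}
\norm{Q_h}\le C,\qquad\norm{Q_h}_{L^2\to H^1}\le\frac Ch,\qquad Q_h\to I\text{ strongly as }h\to0.
\end{equation}
Finally, define
\[
\mathcal D_h\varphi(x):=\mathcal D\varphi(x-h\nu(x)),\qquad
\mathcal N_h\varphi(x):=\nu(x)\cdot\nabla\mathcal S\varphi(x-h\nu(x)).
\]
In identities between operators, $o(1)$ denotes an operator on $L^2$ whose norm tends to zero with $h$.

\begin{lem}\label{lem layer}
We have $\mathcal D_h=Q_h(\frac12+K)+o(1)$ and $\mathcal N_h=Q_h(\frac12-K^*)+o(1)$. Moreover, $\norm{\mathcal D_h}_\HS^2\le Ch^{-m}$.
\end{lem}

\begin{proof}
Take an even real function $\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$, and write $\chi(x)=\int\hat\chi(\xi)e^{i\xi\cdot x}d\xi$. For a bounded operator $A$ on $L^2$, let
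\[
A^{(h)}:=\int_{\R^d}\hat\chi(\xi)\,e^{i\xi\cdot x/h}\,A\,e^{-i\xi\cdot x/h}\,d\xi.
\]
Then $\norm{A^{(h)}}\le C\norm{A}$. If $A$ has a bounded kernel $a$, then $A^{(h)}$ has the kernel $a(x,y)\chi((x-y)/h)$, so $A^{(h)}=o(1)$. Such operators are dense in the compact ones, and therefore $K^{(h)}=o(1)$. Applying the formula to the truncations of $K$ and passing to the limit, we see that $K_h:=K-K^{(h)}$ has the kernel
\[
\frac{(y-x)\cdot\nu(y)}{\omega|x-y|^d}\,\big(1-\chi((x-y)/h)\big).
\]

Since $\Gamma$ is $C^1$, there is a bounded function $\eta=\eta(|x-y|)$, tending to zero with its argument, such that
\[
|\nu(x)-\nu(y)|\le\eta,\qquad|(x-y)\cdot\nu(x)|+|(x-y)\cdot\nu(y)|\le\eta\,|x-y|.
\]
Put $\rho=h+|x-y|$. For small $h$, the point $x-h\nu(x)$ lies in $\Omega$. Its distance $R$ to $y$ is comparable to $\rho$, and $R^2=h^2+|x-y|^2+O(\eta h|x-y|)$. The kernels of $\mathcal D_h$ and $\mathcal N_h$ are
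\[
\frac{h\,\nu(x)\cdot\nu(y)+(y-x)\cdot\nu(y)}{\omega R^d}
\qquad\text{and}\qquad
\frac{h+(y-x)\cdot\nu(x)}{\omega R^d}.
\]
In each of them, the term containing $h$ differs from the kernel of $\frac12Q_h$ by $O(\eta h\rho^{-d})$. The other term differs from the kernel of $K_h$, respectively $-K_h^*$, by $O(\eta h\rho^{-d})$. To see this, estimate the two kernels separately when $|x-y|\le2h$, and use $|R^{-d}-|x-y|^{-d}|\le Ch\rho^{-d-1}$ otherwise. By Schur's test, an operator with kernel $O(\eta h\rho^{-d})$ is $o(1)$. Hence
\[
\mathcal D_h=\tfrac12Q_h+K+o(1),\qquad\mathcal N_h=\tfrac12Q_h-K^*+o(1).
\]
By \eqref{eq Q} and compactness, $Q_hK=K+o(1)$ and $Q_hK^*=K^*+o(1)$. This proves the two identities. The last assertion holds because the kernel of $\mathcal D_h$ is $O(\rho^{-m})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop C1}]
By (L1), $W(h)=\mathcal D_h(\frac12+K)^{-1}$. So $W(h)$ is bounded on $L^2$, and by Lemma \ref{lem layer},
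\begin{equation}\label{eq WQ}
W(h)=Q_h+o(1),\qquad
\norm{W(h)}_{\Sch_d}^d\le\norm{W(h)}^{d-2}\norm{W(h)}_\HS^2\le Ch^{-m}\le Ch^{-d}.
\end{equation}
The embedding $H^1\to L^2$ on the compact $m$-dimensional manifold $\Gamma$ has singular values $O(k^{-1/m})$. Thus \eqref{eq dom} gives $(\Lambda+1)^{-1}\in\Sch_d$. It remains to show that $\eps(h)\to0$.

We have $W(h)S\varphi(x)=\mathcal S\varphi(x-h\nu(x))$ for continuous $\varphi$, and hence for all $\varphi\in L^2$. Therefore $\frac d{dh}W(h)S=-\mathcal N_h$. By (L2), Lemma \ref{lem layer}, and \eqref{eq WQ},
\[
G(h):=W(h)\Lambda S-\mathcal N_h=o(1).
\]
Let $f\in D(\Lambda^2)$. We differentiate $\theta\mapsto W(\theta)U(h-\theta)f$ and use that $W(\theta)\to I$ strongly as $\theta\to0$. This gives
\[
(W(h)-U(h))f=\int_0^hG(\theta)S^{-1}U(h-\theta)f\,d\theta.
\]
Since $S^{-1}(\Lambda+1)^{-1}$ is bounded and $D(\Lambda^2)$ is a core for $\Lambda$,
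\begin{equation}\label{eq low}
\frac1h\norm{(W(h)-U(h))(\Lambda+1)^{-1}}\to0.
\end{equation}

For the other term in $\eps(h)$, fix $M>0$ and let $\Pi$ be the spectral projection of $\Lambda$ for the interval $(M/h,\infty)$. By \eqref{eq low}, $(W(h)-U(h))(I-\Pi)=o(1)$. Furthermore $\norm{U(h)\Pi}\le e^{-M}$. By self-adjointness, \eqref{eq dom}, and \eqref{eq Q},
\[
\norm{Q_h\Pi}=\norm{\Pi Q_h}\le\frac hM\norm{\Lambda Q_h}\le\frac CM.
\]
With \eqref{eq WQ} we conclude that
\[
\limsup_{h\to0}\norm{W(h)-U(h)}\le e^{-M}+\frac CM.
\]
Letting $M\to\infty$ finishes the proof.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop rate}}\label{sec rate}

Let $f(x)=x_1$. In both cases $\gamma(x)=a(|x|)I$ with $a(1)=1$. By separation of variables, $\Hh f(x)=u(|x|)x_1/|x|$, where $u(1)=1$ and
\begin{equation}\label{eq ode}
\big(R^ma(R)u'(R)\big)'=mR^{m-2}a(R)u(R),\qquad0<R<1.
\end{equation}
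Hence $\Lambda f=\lambda f$ with $\lambda:=u'(1)$, and $\lambda>0$ because $f$ is not constant. Also
\[
V(h)f=\mu(h)f,\qquad\mu(h):=u\big(1-r+re^{-h/r}\big).
\]
The trace norm dominates the modulus of every eigenvalue, so
\[
\norm{V(t/n)^n-U(t)}_\tr\ge\big|\mu(t/n)^n-e^{-\lambda t}\big|.
\]

(i) Here $u(R)=R$ and $\lambda=1$. We find
\[
\log\mu(h)=-h+\frac{1-r}{2r}h^2+O(h^3),
\]
and therefore
\[
\lim_{n\to\infty}n\big(\mu(t/n)^n-e^{-t}\big)=\frac{1-r}{2r}\,t^2e^{-t}>0.
\]

(ii) Conditions (C1) -- (C3) are clear. By \eqref{eq ode}, the function $R^mau'$ is $C^1$ up to $R=1$, where it equals $\lambda$. Since $a(1-\delta)=1+\delta^\alpha$, it follows that $u'(1-\delta)=\lambda(1-\delta^\alpha)+o(\delta^\alpha)$. Integrating from $R=e^{-h}$ to $R=1$, we get
\[
\log\mu(h)=-\lambda h+\frac\lambda{1+\alpha}h^{1+\alpha}+o(h^{1+\alpha}).
\]
Consequently
\[
\lim_{n\to\infty}n^\alpha\big(\mu(t/n)^n-e^{-\lambda t}\big)=\frac\lambda{1+\alpha}\,t^{1+\alpha}e^{-\lambda t}>0.
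\]
This proves the proposition. \qed

\end{document}
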